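\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Gradient Gibbs measures and a product formula]{Gradient Gibbs measures on trees and a root-free product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider integer-valued gradient models on regular trees. A theorem of K\"ulske and Schriever associates with every homogeneous height-periodic boundary law a gradient Gibbs measure which is invariant under all tree automorphisms. We give a short self-contained proof, based on one product formula for a Markov chain of heights. The root of the chain enters this formula only by selecting a fundamental domain for the height-shift by one period, which gives the invariance. The weight of an interior vertex is constant by the boundary law equation, which gives the Gibbs property. The proof needs no induction over volumes, no auxiliary clock model and no result from the theory of boundary laws.

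The same argument applies to inhomogeneous boundary laws on general trees and to models with hard constraints.
\end{abstract}

\maketitle

{\bf Mathematics Subject Classifications (2010).} 82B26 (primary); 60K35 (secondary)

{\bf Key words.} Gradient Gibbs measure, boundary law, tree-indexed Markov chain, Bethe factorization, tree.

\section{Introduction}

A gradient model on a tree assigns an integer height to each vertex, and a weight $Q(m)$ to each edge across which the height changes by $m$. Its infinite-volume states are of two kinds. Gibbs measures describe the heights, while gradient Gibbs measures (GGMs) describe only their differences. Both kinds can be built from solutions of a nonlinear fixed point equation, called {\em boundary laws}.

\subsection{Known theory: normalizable boundary laws and Gibbs measures}

For finite spin spaces, boundary laws parametrize the Gibbs measures which are tree-indexed Markov chains \cite[Theorem 12.12]{Ge}. Zachary \cite{Za} proved this correspondence for countable spin spaces under a summability condition on the boundary law. A recent self-contained account of the homogeneous case is given by Abbondandolo and Majer \cite{AM}.

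\subsection{Known theory: periodic boundary laws and gradient states}

A boundary law which is periodic in the height violates Zachary's condition. K\"ulske and Schriever \cite{KS} showed that, if spatially homogeneous, it still defines a homogeneous GGM. This result is Theorem 3 in the arXiv version of \cite{KS} and Theorem 4.1 in the journal version. It underlies the existence results for GGMs in \cite{HKLR,HK21}. We know of two proofs.

The original proof constructs pinned gradient measures by a consistency argument, rewrites them with transition matrices, and shows that a suitable mixture of them is independent of the pinning site. Each of these three steps is an induction over volumes. The Gibbs property is then obtained from ratios of probabilities conditioned on relative boundary heights.

A shorter proof is due to Henning and K\"ulske \cite{HK21,HK23}. The finite-state version of Zachary's theorem first turns the boundary law into a Gibbs measure of a clock model on $\Z_q$. Integer increments are then sampled on top of the clock spins, and the resulting two-layer measure is identified with that of \cite{KS}. Finally, the Gibbs property is transferred from the first layer to the second \cite[Theorem 2]{HK23}. The two-layer construction is also the one used in the recent work \cite{JKR}.

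\subsection{Our question: Can the theorem be read off from the chain itself?}

The measure in the theorem is the law of the increments of an explicit Markov chain of heights. Can both its homogeneity and its Gibbs property be seen directly from the marginals of this chain?

\subsection{Outline of the results}

They can, once the factors in these marginals are collected by vertices instead of edges. On a finite subtree $A$ containing the root $w$, the probability of a height configuration $\varphi$ becomes
$$\one_{\{0\le\varphi_w<q\}}\,W_A(\varphi),$$
where $q$ is the period and the weight $W_A$ does not involve $w$. Passing to increments removes the indicator, and with it the root. If $w$ lies outside a volume $\Lambda$, the same formula is the DLR equation in $\Lambda$ for the heights, and this equation passes to the increments by the definition of the gradient specification.

Section 2 contains the definitions. The product formula is derived in Section 3, and the theorem is stated and proved in Section 4. These two sections make up the whole proof. In Section 5 we apply the argument to the more general settings of \cite{KS,HK23,JKR}.

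\subsection{Comments and relation to earlier ideas}

Our contribution is the proof; the theorem is that of \cite{KS}. From that paper we also take the formula for the mixing distribution and the idea of placing the pinning site outside the volume under consideration. Formula \eqref{summed} below, for volumes of the form $\Lambda\cup\partial\Lambda$, appears there in a remark after the theorem, with a further induction as its proof (see also \cite[Lemma 1]{HK23}). In \cite[Section 3]{HKLR} the pinned measures are explained by conditioning weights of infinite total mass on the height at one site.

Collecting factors by vertices is the familiar Bethe factorization of a Markov field on a tree, see \cite{YFW,WJ}. We apply it to non-normalizable weights on heights, and we verify the DLR equation before passing to gradients. The first of these choices replaces the three inductions of \cite{KS}. The second removes the conditioning on relative heights. Since the Gibbs property is then visible on the heights, neither the clock model nor Zachary's theorem is needed.

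\section{Set-up and definitions}

Let $T=(V,E)$ be the Cayley tree in which each vertex has $d+1$ neighbors, $d\ge1$. For $\Lambda\subset V$, let $\partial\Lambda$ be the set of vertices outside $\Lambda$ with a neighbor in $\Lambda$. By a {\em subtree} we mean a finite connected set $A\subset V$. We write $E(A)$ for its edges and $\deg_A(x)$ for the number of neighbors of $x$ in $A$. For $w\in A$, let $\vec E_w(A)$ consist of the edges of $A$, oriented away from $w$. The oriented path from $w$ to $x$ is denoted by $\Gamma(w,x)$.

Height configurations are elements of $\Omega=\Z^V$, with coordinate maps $\phi_x$. The gradient of $\omega\in\Omega$ is given on oriented edges by $\nabla\omega_{\langle x,y\rangle}=\omega_y-\omega_x$. The gradients form the space $\Omega^\nabla\cong\Z^V/\Z$, and $\eta_A$ denotes the restriction of a gradient to the edges of $A$. Both spaces carry their product sigma-algebras. The image of a measure $\mu$ on $\Omega$ under $\nabla$ is written $\nabla\mu$.

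Fix an even summable function $Q:\Z\to(0,\infty)$, the {\em transfer operator}. As $Q$ is even, $Q(\nabla\omega_b)$ makes sense for an unoriented edge $b$. For finite $\Lambda\subset V$ put
$$Q_\Lambda(\omega)=\prod_{b\cap\Lambda\ne\emptyset}Q(\nabla\omega_b),\qquad
Z_\Lambda(\omega)=\sum_{\psi\in\Z^\Lambda}Q_\Lambda(\psi\,\omega_{\Lambda^c}).$$
The partition function $Z_\Lambda(\omega)$ depends only on $\omega_{\partial\Lambda}$, and it is finite because $Q$ is summable.

\begin{defn}
The {\em Gibbsian kernel} $\gamma_\Lambda(\cdot\mid\omega)$ gives probability $Q_\Lambda(\varphi)/Z_\Lambda(\omega)$ to each $\varphi\in\Omega$ which agrees with $\omega$ outside $\Lambda$. It commutes with height-shifts, so that
\begin{equation}\label{kernel}
\int F(\rho)\,\gamma'_\Lambda(d\rho\mid\nabla\omega)=\int F(\nabla\varphi)\,\gamma_\Lambda(d\varphi\mid\omega)
\end{equation}
defines a kernel $\gamma'_\Lambda$ on $\Omega^\nabla$. These kernels form the {\em gradient specification}.
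\end{defn}

\begin{defn}
A probability measure $\nu$ on $\Omega^\nabla$ is a {\em GGM} if it satisfies the DLR equation $\nu\gamma'_\Lambda=\nu$ for every finite $\Lambda\subset V$. It is {\em homogeneous} if it is invariant under all automorphisms of $T$.
\end{defn}

\begin{defn}
A function $l:\Z\to(0,\infty)$ of period $q$ is a {\em $q$-periodic homogeneous boundary law} if, for some $c>0$,
\begin{equation}\label{bl}
l=c\,h^d,\qquad\text{where}\quad h(i)=\sum_{j\in\Z}Q(j-i)\,l(j).
\end{equation}
\end{defn}

These are the definitions of \cite{KS}. Fix such an $l$. The function $h$ is then finite, positive and $q$-periodic, and
\begin{equation}\label{P}
P(i,j)=\frac{Q(j-i)\,l(j)}{h(i)}
\end{equation}
is a stochastic matrix on $\Z$. Let $T_q:\Z\to\Z_q=\{0,\dots,q-1\}$ be reduction modulo $q$. For $s,t\in\Z_q$ and $m\in\Z$ set
$$\bar P(s,m)=P(s,s+m),\qquad P'(s,t)=\sum_{j:\,T_q(j)=t}P(s,j).$$
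By periodicity, $P(i,j)=\bar P(T_q(i),j-i)$. The stochastic matrix $P'$ is the {\em fuzzy transform} of $P$.

\section{A product formula for the chain of heights}

Since $Q$ is even, the expression
$$l(s)h(s)P'(s,t)=l(s)\,l(t)\sum_{m\equiv t-s \bmod q}Q(m)$$
is symmetric in $s$ and $t$. Hence
\begin{equation}\label{alpha}
\alpha(s)=\frac{l(s)h(s)}{N},\qquad N=\sum_{t\in\Z_q}l(t)h(t),
\end{equation}
is an invariant distribution for $P'$. It is the only one, because all entries of $P'$ are positive.

For $w\in V$, let $\mu_w$ be the law of the following random height configuration. Draw $\phi_w\in\{0,\dots,q-1\}$ from $\alpha$. Then move away from $w$ one generation at a time, drawing the height of each child of a vertex $x$ independently from $P(\phi_x,\cdot)$. Thus, for a subtree $A\ni w$ and $\varphi\in\Z^A$,
\begin{equation}\label{chain}
\mu_w(\phi_A=\varphi)=\one_{\{0\le\varphi_w<q\}}\,\frac{l(\varphi_w)h(\varphi_w)}{N}\prod_{\langle x,y\rangle\in\vec E_w(A)}P(\varphi_x,\varphi_y).
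\end{equation}

\begin{lem}\label{lem}
For every subtree $A$, every $w\in A$ and every $\varphi\in\Z^A$,
\begin{equation}\label{key}
\mu_w(\phi_A=\varphi)=\one_{\{0\le\varphi_w<q\}}\,W_A(\varphi),
\end{equation}
where
\begin{equation}\label{W}
W_A(\varphi)=\frac1N\prod_{x\in A}l(\varphi_x)\,h(\varphi_x)^{1-\deg_A(x)}\prod_{b\in E(A)}Q(\nabla\varphi_b).
\end{equation}
\end{lem}

\begin{proof}
Insert \eqref{P} into \eqref{chain}. A vertex $x\ne w$ receives $l(\varphi_x)$ from the edge entering it, and $1/h(\varphi_x)$ from each of the $\deg_A(x)-1$ edges leaving it. The root receives $l(\varphi_w)h(\varphi_w)$ from the initial distribution, and $1/h(\varphi_w)$ from each of the $\deg_A(w)$ edges leaving it. In both cases the total is $l\,h^{1-\deg_A}$.
\end{proof}

\section{Tree homogeneity and the Gibbs property}

\begin{thm}[K\"ulske and Schriever \cite{KS}]\label{main}
Let $l$ be a $q$-periodic homogeneous boundary law, and let $\alpha$ be the unique invariant distribution of the fuzzy transform $P'$. There is a unique probability measure $\nu$ on $\Omega^\nabla$ such that, for every subtree $A$, every $w\in A$ and every $\zeta\in\Omega^\nabla$,
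\begin{equation}\label{marg}
\nu(\eta_A=\zeta_A)=\sum_{s\in\Z_q}\alpha(s)\prod_{\langle x,y\rangle\in\vec E_w(A)}\bar P\Bigl(T_q\bigl(s+\sum_{b\in\Gamma(w,x)}\zeta_b\bigr),\,\zeta_{\langle x,y\rangle}\Bigr).
\end{equation}
This measure is a homogeneous GGM.
\end{thm}

\begin{proof}
The heights with gradient $\zeta$ and value $s$ at $w$ are $\varphi_x=s+\sum_{b\in\Gamma(w,x)}\zeta_b$. So, by \eqref{chain}, the right-hand side of \eqref{marg} equals $(\nabla\mu_w)(\eta_A=\zeta_A)$.

\smallskip
{\em Step 1: The measure $\nabla\mu_w$ does not depend on $w$.}
Let $A\ni w$ be a subtree and $\varphi\in\Z^A$. The configurations on $A$ with the same gradient as $\varphi$ are the shifts $\varphi+k$, $k\in\Z$. The indicator in \eqref{key} selects $q$ consecutive values of $k$, and $k\mapsto W_A(\varphi+k)$ has period $q$. Therefore
\begin{equation}\label{summed}
(\nabla\mu_w)(\eta_A=\nabla\varphi)=\sum_{k=0}^{q-1}W_A(\varphi+k).
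\end{equation}
The right-hand side does not involve $w$. Hence $\nabla\mu_w$ and $\nabla\mu_v$ agree on all subtrees containing $w$ and $v$, and so they are equal. Their common value $\nu$ satisfies \eqref{marg} for all $A$ and $w\in A$, and these marginals determine it.

\smallskip
{\em Step 2: Homogeneity.}
By construction, an automorphism $\tau$ of $T$ maps $\mu_w$ to $\mu_{\tau w}$. It therefore maps $\nu=\nabla\mu_w$ to $\nabla\mu_{\tau w}=\nu$.

\smallskip
{\em Step 3: The DLR equation.}
Let $\Lambda\subset V$ be any finite set. Choose $w\notin\Lambda$ and a subtree $A$ containing $\Lambda\cup\partial\Lambda\cup\{w\}$. Each $x\in\Lambda$ has $\deg_A(x)=d+1$, so its factor in \eqref{W} is $l\,h^{-d}$, which equals the constant $c$ by \eqref{bl}. Thus \eqref{key} has the form
\begin{equation}\label{factor}
\mu_w(\phi_A=\varphi)=g(\varphi_{A\setminus\Lambda})\,Q_\Lambda(\varphi)
\end{equation}
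for some function $g$. Summing over $\varphi_\Lambda$ shows that the event $\{\phi_{A\setminus\Lambda}=\varphi_{A\setminus\Lambda}\}$ has probability $g(\varphi_{A\setminus\Lambda})Z_\Lambda(\varphi)$. Consequently
$$(\mu_w\gamma_\Lambda)(\phi_A=\varphi)=g(\varphi_{A\setminus\Lambda})Z_\Lambda(\varphi)\,\frac{Q_\Lambda(\varphi)}{Z_\Lambda(\varphi)}=\mu_w(\phi_A=\varphi).$$
As $A$ can be arbitrarily large, $\mu_w\gamma_\Lambda=\mu_w$. By \eqref{kernel} we conclude that
$$\nu\gamma'_\Lambda=(\nabla\mu_w)\gamma'_\Lambda=\nabla(\mu_w\gamma_\Lambda)=\nabla\mu_w=\nu.\qedhere$$
\end{proof}

\begin{rem}
The boundary law equation was used only once, to obtain \eqref{factor}. In particular, \eqref{marg} defines a homogeneous gradient measure for every positive $q$-periodic function $l$.
\end{rem}

\begin{rem}
The DLR equation can also be expressed with the sigma-algebra $\mathcal T_\Lambda$ of \cite{KS}, which is generated by the height differences between sites outside $\Lambda$. The kernel $\gamma'_\Lambda$ is $\mathcal T_\Lambda$-measurable and does not change these differences. Integrating $\one_B F$ with $B\in\mathcal T_\Lambda$ against $\nu\gamma'_\Lambda=\nu$ therefore gives $\nu(F\mid\mathcal T_\Lambda)=\gamma'_\Lambda(F\mid\cdot)$ almost surely, for every bounded measurable $F$.
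\end{rem}

\section{Applications}

Nothing in this section is needed for Theorem \ref{main}. Its purpose is to show that the simplification does not depend on the homogeneous setting.

\subsection{Inhomogeneous boundary laws on general trees}

Let $T$ be any infinite locally finite tree, with an even, positive and summable transfer operator $Q_b$ on each edge $b$. Define the specifications as before, with $Q_b$ in place of $Q$. A $q$-periodic boundary law is now a family of positive $q$-periodic functions $l_{yx}$, indexed by the oriented edges, such that for some constants $c_{yx}>0$
\begin{equation}\label{blinh}
l_{yx}=c_{yx}\prod_{z\sim y,\ z\ne x}h_{zy},\qquad\text{where}\quad h_{zy}(i)=\sum_{j\in\Z}Q_{\{y,z\}}(j-i)\,l_{zy}(j).
\end{equation}
Let $\mu_w$ be the chain of heights whose initial distribution on $\{0,\dots,q-1\}$ is proportional to $\prod_{z\sim w}h_{zw}$, and whose transition matrix along $\langle x,y\rangle$ is $Q_{\{x,y\}}(j-i)\,l_{yx}(j)/h_{yx}(i)$. The next statement corresponds to the construction in \cite[Section 3]{HK23}.

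\begin{thm}\label{inh}
The measure $\nabla\mu_w$ does not depend on $w$ and is a GGM.
\end{thm}

\begin{proof}
Write out $\mu_w(\phi_A=\varphi)$ for a subtree $A\ni w$ and insert \eqref{blinh}. A vertex $x\in A$ receives a factor $h_{zx}(\varphi_x)$ for each neighbor $z$ other than its parent (for each neighbor if $x=w$). The denominators cancel the factors belonging to its children in $A$. What remains is
\begin{equation}\label{keyinh}
\mu_w(\phi_A=\varphi)=C_{A,w}\,\one_{\{0\le\varphi_w<q\}}\prod_{x\in A}\ \prod_{z\sim x,\ z\notin A}h_{zx}(\varphi_x)\prod_{b\in E(A)}Q_b(\nabla\varphi_b)
\end{equation}
with a constant $C_{A,w}$. As in Step 1, the marginal of $\nabla\mu_w$ on $A$ is $C_{A,w}$ times an expression which does not involve $w$. Its total mass is one, so the marginal does not depend on $w\in A$. In the situation of Step 3, the vertices of $\Lambda$ have no neighbors outside $A$. Hence \eqref{factor} holds, and the rest of that step is unchanged.
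\end{proof}

\begin{rem}
Take $A=\Lambda\cup\partial\Lambda$ for a subtree $\Lambda\ni w$. Each $y\in\partial\Lambda$ has exactly one neighbor $y_\Lambda$ in $A$, so its factor in \eqref{keyinh} is a constant multiple of $l_{yy_\Lambda}(\varphi_y)$. Conditioning on $\phi_w=s$ thus yields the pinned gradient measures together with their transition matrices. These are Theorems 1 and 2 in the arXiv version of \cite{KS}.
\end{rem}

\subsection{Gibbs measures of the clock model}

The result \cite[Theorem 2]{HK23} allows an arbitrary Gibbs measure $\bar\mu$ on $\Z_q^V$ for the weights $\bar Q_b(m)=\sum_{k\in\Z}Q_b(m+kq)$, whether or not it comes from a boundary law. Following that paper, draw $\sigma$ from $\bar\mu$. Then draw the increments along the edges $b=\langle x,y\rangle$ independently, with weights $Q_b$ restricted to the residue class of $\sigma_y-\sigma_x$. Setting $\phi_w=\sigma_w$ gives a measure $\mu_w$ on heights which satisfies \eqref{key} with
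$$W_A(\varphi)=\frac{\bar\mu(\sigma_A=T_q\varphi)}{\prod_{b\in E(A)}\bar Q_b(\nabla\varphi_b)}\prod_{b\in E(A)}Q_b(\nabla\varphi_b).$$
This weight is unchanged by the shift $\varphi\mapsto\varphi+q$. If $A\supset\Lambda\cup\partial\Lambda$, the fraction does not depend on $\varphi_\Lambda$, by the DLR equation for $\bar\mu$. Steps 1 and 3 therefore apply and show that $\nabla\mu_w$ is a GGM.

\subsection{Hard constraints}

Transfer operators with zeros occur in \cite[Section 5.2]{KS} and in \cite{JKR}. Return to the Cayley tree, and let $Q\ge0$ be even, summable and not identically zero, with $l$ still positive. Then $h>0$, and Lemma \ref{lem} holds as stated. The distribution \eqref{alpha} remains invariant. It is the only invariant distribution if the support of $Q$ generates $\Z_q$, since $P'$ is then irreducible. Under $\mu_w$ all increments lie in the support of $Q$ almost surely, so $Z_\Lambda>0$ and $\gamma_\Lambda$ is defined almost surely. In Step 3, configurations with $Z_\Lambda(\varphi)=0$ have probability zero under both $\mu_w$ and $\mu_w\gamma_\Lambda$. Thus \eqref{marg}, with $\alpha$ given by \eqref{alpha}, again defines a homogeneous GGM.

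\end{document}
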